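\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}

\title{A short proof of locally conformally symplectic convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belgun, Goertsches and Petrecca showed that the twisted moment map of a torus action of Lee type on a compact lcs manifold is an open map onto a convex polytope and has connected level sets. We give a short proof of their theorem which uses no covering space, no normal form around an orbit and no appeal to the local-global principle. From symplectic geometry it needs only the equivariant Darboux theorem at a fixed point. All the conclusions then follow from one elementary lemma on convex functions of the moment map.
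\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Atiyah \cite{Atiyah} and Guillemin--Sternberg \cite{GS} from 1982, the moment map of a Hamiltonian torus action on a compact connected symplectic manifold has connected level sets, and its image is a convex polytope. The first proofs were Morse-theoretic. A second method, due to Condevaux, Dazord and Molino \cite{CDM} and developed in \cite{HNP,BK,RS}, reads off local openness and local convexity from the normal form around an orbit. It then invokes a topological theorem, the \emph{local-global principle}, whose proof glues the local images along the components of the level sets and straightens paths.

Belgun, Goertsches and Petrecca carried the result over to \emph{locally conformally symplectic (lcs)} manifolds. We give a simpler proof of their main theorem; the terminology is explained in Section~\ref{sec:prelim}.

\begin{thm}[\cite{BGP}]\label{thm:main}
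Let $(M,\omega,\theta)$ be a compact connected lcs manifold, and let $\mu\colon M\to\lie t^*$ be the twisted moment map of a twisted Hamiltonian action of a compact torus $T$. If the action is of Lee type, then $\mu(M)$ is a convex polytope, the level sets of $\mu$ are connected, and $\mu\colon M\to\mu(M)$ is open.
\end{thm}

The proof in \cite{BGP} follows the second method. It lifts the action to a symplectic covering, quotes the local openness and convexity of the moment map there, transfers these properties to $\mu$ by a central projection, and applies the local-global principle of \cite{BK}. A study of isotropy subgroups then shows that there are finitely many extreme points. Chen, Sjamaar and Yang \cite{CSY} extended the theorem to nonabelian groups and proper moment maps, which we do not consider. They replace the covering by tubular neighborhoods of orbits, but they too rely on the symplectic local convexity theorem and on a local-global principle.

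Our proof consists of two lemmas. The first gives coordinates $(x,z)$ around any point in which $\mu$ itself is an affine function of the $x_i$ and the $|z_j|^2$. The second says that, for every convex function $\varphi$ on $\lie t^*$,
\begin{center}
\emph{the sublevel sets of $\varphi\circ\mu$ are connected and its local minima are global.}
\end{center}
Taking for $\varphi$ the distance to a point, the distance to a segment, or an affine function, we obtain respectively the connectedness of the level sets, the convexity of the image, and openness. Thus the passage from local to global concerns a single real function, and local openness does not have to be established beforehand. The Lee form is allowed to be exact, so the case $\theta=0$ gives the classical theorem.

Several of the ideas have predecessors. Atiyah \cite{Atiyah} deduced convexity from the connectedness of preimages of lines; see also Knop \cite{Knop}. Guillemin and Sternberg \cite{GS} globalized their local description by showing that local extrema of the components of a moment map are global. Kirwan \cite{Kirwan} studied the squared distance from the moment map to a point. Our first lemma is a weak lcs form of the Marle--Guillemin--Sternberg normal form, which keeps track of $\mu$ but not of $\omega$ or of the action, and the passage to the variables $|z_j|^2$ is standard in that context. Our second lemma is proved by a topological mountain pass argument, in the spirit of Hofer \cite{Hofer} and Katriel \cite{Katriel}.

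\medskip

Section~\ref{sec:prelim} fixes the notation and states the three textbook results we use. Section~\ref{sec:local} contains the local description of $\mu$, and Section~\ref{sec:convex} the proof of Theorem~\ref{thm:main}. Two examples in Section~\ref{sec:examples} illustrate the role of the Lee type condition.

\section{Preliminaries on lcs manifolds and torus actions}\label{sec:prelim}

An \emph{lcs manifold} $(M,\omega,\theta)$ is a manifold without boundary, equipped with a nondegenerate $2$-form $\omega$ and a closed $1$-form $\theta$, the \emph{Lee form}, such that $d\omega=\theta\wedge\omega$. We write $d_\theta=d-\theta\wedge\cdot\,$. The \emph{s-Lee vector field} $V$ is defined by
\[
\iota_V\omega=-\theta=d_\theta 1 .
\]
On an open set where $\theta=d\lambda$, the form $e^{-\lambda}\omega$ is symplectic, and every smooth function $f$ satisfies
\begin{equation}\label{eq:untwist}
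e^{-\lambda}d_\theta f=d(e^{-\lambda}f).
\end{equation}

Let a compact torus $T$ with Lie algebra $\lie t$ act on $M$, and let $\overline X$ denote the fundamental vector field of $X\in\lie t$.

\begin{defi}
The action is \emph{twisted Hamiltonian}, with \emph{twisted moment map} $\mu\colon M\to\lie t^*$, if the functions $\mu^X=\langle\mu,X\rangle$ satisfy $\iota_{\overline X}\,\omega=d_\theta\mu^X$ for all $X\in\lie t$. It is \emph{of Lee type} if $V=\overline Y$ for some $Y\in\lie t$.
\end{defi}

We use the following form of the Darboux theorem, see \cite[\S\S 22 and 32]{GSbook}.

\begin{thm}[Equivariant Darboux theorem]\label{thm:darboux}
Let a compact torus $H$ act symplectically on a symplectic manifold, fixing a point $p$. Then there are coordinates $(v,w)$ centered at $p$, ranging over a ball in $\R^{2l}\times\C^m$, in which the symplectic form is the standard one, and $H$ acts trivially on $v$ and by a nontrivial character on each $w_j$.
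\end{thm}

In these coordinates an element $Z$ of the Lie algebra of $H$ rotates each $w_j$ at constant speed. Its Hamiltonian vanishing at $p$ is therefore a linear combination of the $|w_j|^2$, with coefficients depending linearly on $Z$.

The other two results are elementary. In a Hausdorff space, the intersection of a nested family of compact connected sets is connected. A convex polytope, that is, the convex hull of a finite set, is an intersection of finitely many closed half-spaces \cite[Theorem~1.1]{Ziegler}.

\section{The twisted moment map near a point}\label{sec:local}

In this section and the next, $M$, $T$ and $\mu$ are as in Theorem~\ref{thm:main}, and $V=\overline Y$. The Lee type condition is used only once: it allows us to subtract a constant from $\mu^X$ and still have the twisted Hamiltonian of a fundamental vector field. Indeed, fix $p\in M$ and set $X'=X-\mu^X(p)Y$ for $X\in\lie t$. Then $X\mapsto X'$ is linear, and
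\begin{equation}\label{eq:shift}
\iota_{\overline{X'}}\,\omega=d_\theta\bigl(\mu^X-\mu^X(p)\bigr),
\qquad\text{in particular}\qquad
\omega_p\bigl(\overline{X'}_p,\cdot\,\bigr)=d\mu^X_p .
\end{equation}

\begin{lemma}\label{lem:local}
For every $p\in M$ there are coordinates $(x,z)\in\R^{2l}\times\C^m$ centered at $p$, a linear map $L\colon\R^{2l}\to\lie t^*$ and elements $\alpha_1,\dots,\alpha_m\in\lie t^*$ such that, near $p$,
\begin{equation}\label{eq:local}
\mu=\mu(p)+L(x)+\sum_{j=1}^m|z_j|^2\alpha_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $\lie k=\{X\in\lie t\mid d\mu^X_p=0\}$. By \eqref{eq:shift}, the closure $H$ of $\{\exp X'\mid X\in\lie k\}$ is a subtorus fixing $p$. On a small geodesic ball around $p$ for an $H$-invariant metric, write $\theta=d\lambda$ with $\lambda(p)=0$. By \eqref{eq:untwist}, all fundamental vector fields are Hamiltonian for the symplectic form $e^{-\lambda}\omega$ on this ball, so $H$ preserves this form. Let $(v,w)$ be the coordinates given by Theorem~\ref{thm:darboux}.

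For $X\in\lie k$, equations \eqref{eq:untwist} and \eqref{eq:shift} show that $e^{-\lambda}(\mu^X-\mu^X(p))$ is the Hamiltonian of $\overline{X'}$ vanishing at $p$. It therefore equals $\sum_j\alpha_j(X)|w_j|^2$ for certain $\alpha_j\in\lie k^*$. With $z=e^{\lambda/2}w$ this reads
\[
\mu^X=\mu^X(p)+\sum_j\alpha_j(X)|z_j|^2\qquad(X\in\lie k).
\]

Now let $X_1,\dots,X_k$ be a basis of a complement of $\lie k$ in $\lie t$, and put
\[
x_i=\mu^{X_i}-\mu^{X_i}(p)\qquad(1\le i\le k).
\]
At $p$, the $dx_i$ are linearly independent by the definition of $\lie k$. As $T$ is abelian, the vectors $\overline{X_i'}_p$ are fixed by $H$, so they lie in $\R^{2l}\times\{0\}$. By \eqref{eq:shift}, the $dx_i$ are thus linear combinations of $dv_1,\dots,dv_{2l}$ at $p$. Choose $x_{k+1},\dots,x_{2l}$ among the components of $v$ so that $dx_1,\dots,dx_{2l}$ span the same space as $dv_1,\dots,dv_{2l}$ at $p$. Since $dz=dw$ at $p$, the functions $(x,z)$ are coordinates near $p$. The last two displays give \eqref{eq:local} once we extend the $\alpha_j$ to $\lie t$ by $\alpha_j(X_i)=0$.
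\end{proof}

We call a neighborhood $U=\{|x_i|\le\varepsilon,\ |z_j|^2\le\varepsilon\text{ for all }i,j\}$, with $\varepsilon>0$ small, a \emph{box} at $p$. The boxes at $p$ form a neighborhood basis.

\begin{corol}\label{cor:box}
Let $U$ be a box.
\begin{enumerate}
\item The set $\mu(U)$ is a convex polytope.
\item Let $F=\varphi\circ\mu$ with $\varphi\colon\lie t^*\to\R$ convex, and let $c\in\R$. If $U\cap\{F<c\}$ is nonempty, then it is connected and dense in $U\cap\{F\le c\}$.
\end{enumerate}
\end{corol}

\begin{proof}
Let $Q=[-\varepsilon,\varepsilon]^{2l}\times[0,\varepsilon]^m$ and consider the continuous surjection
\[
\pi\colon Q\times(S^1)^m\to U,\qquad \pi(x,s,u)=(x,\sqrt{s_1}\,u_1,\dots,\sqrt{s_m}\,u_m).
\]
By \eqref{eq:local}, $\mu(\pi(x,s,u))=A(x,s)$ for an affine map $A$. Hence $\mu(U)=A(Q)$ is a convex polytope.

The function $\psi=\varphi\circ A$ is convex on $Q$. So $\{\psi<c\}$ is convex, and if it contains a point $a$, then it is dense in $\{\psi\le c\}$, because it contains the segment $[a,b)$ whenever $\psi(b)\le c$. The two sets in (2) are the images under $\pi$ of $\{\psi<c\}\times(S^1)^m$ and $\{\psi\le c\}\times(S^1)^m$. Connectedness and density pass to continuous images.
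\end{proof}

\section{Convexity and openness of the twisted moment map}\label{sec:convex}

We first prove the following statement, and then show that the image is a polytope.

\begin{thm}\label{thm:convex}
The level sets of $\mu$ are connected, the set $\mu(M)$ is convex, and $\mu\colon M\to\mu(M)$ is open.
\end{thm}

All three assertions come from the next lemma. Recall that convex functions on $\lie t^*$ are continuous.

\begin{lemma}\label{lem:global}
Let $F=\varphi\circ\mu$ with $\varphi\colon\lie t^*\to\R$ convex. Then
\begin{enumerate}
\item every sublevel set $\{F\le b\}$ is connected;
\item every local minimum of $F$ is a global minimum.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with an observation, valid for every $c\in\R$:
\begin{equation}\label{eq:star}
\text{if $W$ is a component of $\{F<c\}$, then $\overline W$ is a component of $\{F\le c\}$.}
\end{equation}
Indeed, a box $U$ at a point of $\overline W$ meets $W$. By Corollary~\ref{cor:box}(2) we get first $U\cap\{F<c\}\subset W$, and then $U\cap\{F\le c\}\subset\overline W$. So the closed connected set $\overline W$ is open in $\{F\le c\}$, which proves \eqref{eq:star}.

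(1) Let $p,q\in\{F\le b\}$. For $t\ge b$ let $K_t$ be the component of $p$ in $\{F\le t\}$. These compact connected sets increase with $t$ and equal $M$ for large $t$. Put
\[
c=\inf\{t\ge b\mid q\in K_t\}.
\]
The nested intersection $\bigcap_{t>c}K_t$ is a connected subset of $\{F\le c\}$ containing $p$ and $q$. Hence $q\in K_c$, and it remains to show that $c=b$.

Suppose that $c>b$, and let $W$ be the component of $p$ in $\{F<c\}$. By \eqref{eq:star} we have $K_c=\overline W$, so $q\in\overline W\cap\{F<c\}=W$. Being a connected open subset of a manifold, $W$ contains a path from $p$ to $q$. The maximum of $F$ on this path is less than $c$, so $q\in K_t$ for some $t\in[b,c)$. This contradicts the definition of $c$.

(2) Suppose that $c=F(p)$ is not the minimum of $F$. Then $\{F<c\}$ is nonempty; let $W$ be one of its components. By \eqref{eq:star} and (1), $\overline W$ is all of $\{F\le c\}$. Thus $p$ is a limit of points where $F<F(p)$, and is not a local minimum.
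\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $\xi,\eta\in\mu(M)$, and let $\varphi$ be the distance to the segment $[\xi,\eta]$ for some norm on $\lie t^*$. This function is convex, so
\[
\mu^{-1}([\xi,\eta])=\{\varphi\circ\mu\le0\}
\]
is connected by Lemma~\ref{lem:global}(1). The case $\xi=\eta$ shows that the level sets are connected. In general, the image of this set under $\mu$ is a connected subset of $[\xi,\eta]$ containing both endpoints, hence the whole segment. So $\mu(M)$ is convex.

For openness, let $U$ be a box at a point $p$. By Corollary~\ref{cor:box}(1), there are affine functions $\ell_1,\dots,\ell_r$ on $\lie t^*$ with
\[
\mu(U)=\{\ell_1\ge0,\dots,\ell_r\ge0\}.
\]
If $\ell_i(\mu(p))=0$, then $p$ is a local minimum of $\ell_i\circ\mu$, so $\ell_i\ge0$ on all of $\mu(M)$ by Lemma~\ref{lem:global}(2). The remaining $\ell_i$ are positive on a neighborhood $O$ of $\mu(p)$ in $\lie t^*$. Therefore $O\cap\mu(M)\subset\mu(U)$. As the boxes form a neighborhood basis at every point, $\mu\colon M\to\mu(M)$ is open.
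\end{proof}

The following proposition completes the proof of Theorem~\ref{thm:main}. It also recovers the description of the polytope found in \cite{BGP}.

\begin{prop}\label{prop:polytope}
The set $\mu(M)$ is a convex polytope. If $\mu(p)$ is a vertex, then $\overline X_p=\mu^X(p)V_p$ for all $X\in\lie t$. In particular, $\mu(M)$ is the convex hull of the images of the points at which every fundamental vector field is a multiple of $V$.
\end{prop}

\begin{proof}
Finitely many boxes cover $M$, so $\mu(M)$ is a finite union of convex polytopes. Being convex, it is the convex hull of their finitely many vertices.

By \eqref{eq:local}, $\mu(M)$ contains $\mu(p)\pm L(x)$ for all small $x$. If $\mu(p)$ is a vertex, this forces $L=0$, that is, $d\mu_p=0$. Then \eqref{eq:shift} gives $\overline{X'}_p=0$ for all $X\in\lie t$, as claimed.
\end{proof}

\section{Examples}\label{sec:examples}

Both examples are discussed in \cite{BGP}. We look at them from the point of view of Lemma~\ref{lem:local}.

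\begin{example}[The Hopf surface]
Let $M=(\C^2\setminus\{0\})/(w\sim2w)$. Let $\omega_0$ be the multiple of the standard symplectic form for which the usual action of the $2$-torus on $\C^2$ has moment map $(|w_1|^2,|w_2|^2)$. With $\lambda=-\log\|w\|^2$, the forms $\omega=e^\lambda\omega_0$ and $\theta=d\lambda$ descend to $M$, and
\[
\mu=\|w\|^{-2}\bigl(|w_1|^2,|w_2|^2\bigr).
\]
The two components add up to $1$, so the action is of Lee type. Near $w=(1,0)$, the rescaled coordinate $z=e^{\lambda/2}w_2$ turns this expression into $\mu=(1,0)+|z|^2(-1,1)$, which is \eqref{eq:local} at a vertex.
\end{example}

\begin{example}[Istrati \cite{Istrati}]
On $(S^1)^4$, with angles $t_1,\dots,t_4$, take $\theta=dt_4$ and $\omega=d_\theta(\sin t_3\,dt_1+\cos t_3\,dt_2)$. The translations in $t_1$ and $t_2$ form a twisted Hamiltonian action with $\mu=-(\sin t_3,\cos t_3)$, which is not of Lee type. Small neighborhoods are mapped to nontrivial subsets of a circle, so Lemma~\ref{lem:local} fails at every point. The Lee type condition is thus needed already for the local statement.
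\end{example}

\end{document}
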